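\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The orbit model for the spectrum of an arbitrary nilpotent Gelfand pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(K,N)$ be a nilpotent Gelfand pair. Benson and Ratcliff used the orbit method to define an injection $\Psi$ from the space $\Delta(K,N)$ of bounded $K$-spherical functions into the orbit space $\mf n^*/K$, and conjectured that it is a homeomorphism onto its image. This was known for Heisenberg groups, for non-degenerate pairs with spherical central orbits, and for irreducible pairs. We prove the conjecture for every nilpotent Gelfand pair, without using any classification. We also show that the eigenvalues of the invariant differential operators extend from the image of $\Psi$ to a semialgebraic closed embedding of the whole of $\mf n^*/K$ into Euclidean space. Consequently the orbit model and the eigenvalue model of $\Delta(K,N)$ are H\"older equivalent on bounded sets.
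\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Harmonic analysis on a Gelfand pair takes place on the space of its bounded spherical functions. This paper describes that space for the pairs that come from nilpotent groups. Take a connected, simply connected nilpotent Lie group $N$ and a compact group $K$ of automorphisms of $N$. One calls $(K,N)$ a \emph{nilpotent Gelfand pair} when the $K$-invariant integrable functions on $N$ commute under convolution. This forces $N$ to have step at most two \cite{BJR90}. The classification of these pairs is due to Vinberg and Yakimova \cite{Vin03,Yak06}.

The left-invariant differential operators on $N$ that commute with $K$ form a finitely generated commutative algebra $\D_K(N)$. Its $K$-invariant joint eigenfunctions $\phi$ with $\phi(e)=1$ are the \emph{$K$-spherical functions}, and we write $D\phi=\widehat D(\phi)\phi$. The bounded ones, with the compact-open topology, form the \emph{Gelfand space} $\Delta(K,N)$. There are two concrete models of this space. The first is the ``eigenvalue model'' of Ferrari Ruffino (see \cite[\S2.3]{FRY18} for the formulation for nilpotent pairs).

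\begin{theorem}\cite{FR07}\label{EigenModel}
Let $D_1,\dots,D_d$ generate $\D_K(N)$. Then
\[
\Phi:\Delta(K,N)\to\C^d,\qquad \Phi(\phi)=(\widehat D_1(\phi),\dots,\widehat D_d(\phi)),
\]
is a homeomorphism onto a closed subset $\mc E(K,N)$ of $\C^d$.
\end{theorem}

The second is the ``orbit model.'' Each $\phi\in\Delta(K,N)$ is a matrix coefficient of an irreducible unitary representation of $K\ltimes N$ with a $K$-fixed vector. The orbit method of Pukanszky and Lipsman \cite{Puk78,Lip80} attaches a coadjoint orbit to this representation. Benson and Ratcliff showed that the coadjoint orbit meets $\mf n^*$ in exactly one $K$-orbit, denoted $\Psi(\phi)$. Their explicit formula for $\Psi$ is recalled in Section \ref{Moment}.

\begin{theorem}\cite{BR08}\label{Bijection}
The map $\Psi:\Delta(K,N)\to\mf n^*/K$ is injective.
\end{theorem}

The image $\mc A(K,N)$ of $\Psi$ is the set of \emph{$K$-spherical orbits}. It was conjectured in \cite{BR08} that $\Psi:\Delta(K,N)\to\mc A(K,N)$ is always a homeomorphism. The conjecture has been established in the following cases.
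\begin{itemize}
\item $N$ is a free two-step group and $K$ is the orthogonal group \cite{BR08}, or $N$ is a Heisenberg group \cite{BR13,BR15}.
\item The generic $K$-orbits in the center of $\mf n$ have codimension one, and the associated skew form is non-degenerate modulo the center. This is the main theorem of Friedlander, Grodzicki, Johnson, Ratcliff, Romanov, Strasser and Wessel \cite{FGJ}.
\item $K$ acts irreducibly on $\mf n/[\mf n,\mf n]$. Benson and Ratcliff \cite{BR20,BR21} proved this by working through Vinberg's list.
\end{itemize}
To our knowledge the general case has remained open. Our main result settles it.

\begin{theorem}\label{MainThm}
For every nilpotent Gelfand pair $(K,N)$, the map $\Psi:\Delta(K,N)\to\mc A(K,N)$ is a homeomorphism, and $\mc A(K,N)$ is closed in $\mf n^*/K$.
\end{theorem}

We deduce this from a stronger statement, which concerns all $K$-orbits, spherical or not. Fix a $K$-invariant norm on $\mf n^*$ and put $\dist(K\xi,K\xi')=\min_{k\in K}|\xi-k\xi'|$.

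\begin{theorem}\label{Extension}
Let $(K,N)$ be a nilpotent Gelfand pair and let $\Phi$ be as in Theorem \ref{EigenModel}. There is a map $\Theta:\mf n^*/K\to\C^d$ with the following properties.
\begin{enumerate}
\item $\Theta\circ\Psi=\Phi$.
\item $\Theta$ is a homeomorphism of $\mf n^*/K$ onto a closed subset of $\C^d$.
\item The map $\xi\mapsto\Theta(K\xi)$ on $\mf n^*$ is semialgebraic.
\item For each $R>0$ there are $c,\gamma>0$ such that, whenever $|\xi|,|\xi'|\le R$,
\begin{align*}
|\Theta(K\xi)-\Theta(K\xi')|&\le c\,\dist(K\xi,K\xi')^{\gamma},\\
\dist(K\xi,K\xi')&\le c\,|\Theta(K\xi)-\Theta(K\xi')|^{\gamma}.
\end{align*}
\end{enumerate}
\end{theorem}

One cannot take $\gamma=1$ in general: for $N=\R$ and $K=\{\pm1\}$ the map $\Theta$ is $\xi\mapsto\xi^2$.

The arguments of \cite{BR13,FGJ} rest on the fact that the value of an invariant polynomial on a spherical orbit is the top-degree part of an eigenvalue. In their setting the skew form attached to a central character either stays non-degenerate in the limit or tends to zero, and in the second case the lower order terms disappear. For a general pair the form can degenerate in some directions only. Then the lower order terms survive, and the stabilizer whose representations label the spherical functions changes in the limit.

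We avoid estimating these terms. A highest weight vector satisfies two differential equations. One is the eigenvalue equation, which records $\Phi$. The other is a first order equation of Hamilton--Jacobi type, which records $\Psi$. After the vector is recentered at a maximum of its Gaussian-weighted modulus, both equations pass to the limit. The limit need not be a highest weight vector, but Borel's fixed point theorem replaces it by one that satisfies the same two equations. The argument works equally well for real powers of highest weight vectors, and this is what produces $\Theta$.

Section \ref{Heisenberg} treats multiplicity free actions, which correspond to Heisenberg Gelfand pairs. Section \ref{Representation} sets up the representations of $N$. In Section \ref{Moment} we recall the formula for $\Psi$, construct $\Theta$, and show that it is injective. Theorems \ref{MainThm} and \ref{Extension} are proved in Section \ref{OrbitModel}. Section \ref{Example} computes $\Theta$ for a pair outside the classes listed above.

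\subsection{Preliminaries and Notation}
\begin{itemize}
\item Compact groups may be disconnected, and $M^0$ is the identity component of $M$. We use freely that the invariant polynomials of a compact linear group separate its orbits.
\item We fix a $K$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\mf n$ and use it to identify $\mf n^*$ with $\mf n$. We write $\mf n=\mc V\oplus\mf z$, where $\mf z$ is the center and $\mc V=\mf z^\perp$.
\item For $z,\zeta\in\C^s$ we put $z\cdot\zeta=\sum z_j\zeta_j$, and $\partial=(\partial/\partial z_1,\dots,\partial/\partial z_s)$. The case $s=0$ is allowed.
\item Symmetrization is the $K$-equivariant linear bijection $p\mapsto D_p$ from complex-valued polynomials on $\mf n^*$ to left-invariant operators that sends $\langle\cdot,X\rangle^k$ to $(-iX)^k$ for $X\in\mf n$.
\item We fix real homogeneous generators $p_1,\dots,p_d$ of the $K$-invariant polynomials on $\mf n^*$. The operators $D_j=D_{p_j}$ generate $\D_K(N)$. Any two finite generating sets are polynomials in each other, so it suffices to prove Theorem \ref{Extension} for this one.
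\end{itemize}

\section{Heisenberg Gelfand Pairs and Multiplicity Free Actions}
\label{Heisenberg}

In this section a compact Lie group $M$ acts unitarily on $\C^s$, and its representation $(k\cdot F)(z)=F(k^{-1}z)$ on $\C[z]$ is multiplicity free. Equivalently, $M$ forms a Gelfand pair with the Heisenberg group $\C^s\oplus\R$. We fix a maximal abelian subalgebra $\mf t\subset\mf m$, and a Borel subgroup $B$ of the complexification of $M^0$ whose Lie algebra $\mf b$ contains $\mf t$.

\subsection{Highest Weight Vectors and Eigenvalues}

The first lemma is standard \cite{BJR99,HU91,Kno98}. We include the short proof to make clear that $M$ may be disconnected.

\begin{lemma}\label{mf}
The action of $M^0$ on $\C[z]$ is multiplicity free. Up to scalars there are finitely many irreducible polynomials $h_1,\dots,h_r$ that are $B$-eigenvectors, and $r\le s$. They are homogeneous, their weights $\alpha_1,\dots,\alpha_r$ are linearly independent, and every $B$-eigenvector in $\C[z]$ is a multiple of a monomial in them.
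\end{lemma}

\begin{proof}
By Frobenius reciprocity, the multiplicities of $M^0$ in $\C[z]$ are at most $[M:M^0]$. If $f,g$ were linearly independent $B$-eigenvectors of equal weight, the $k+1$ products $f^jg^{k-j}$ would be too, for every $k$. So $M^0$ is multiplicity free. In particular $B$-eigenvectors are homogeneous.

Since $B$ is connected, the irreducible factors of a $B$-eigenvector are $B$-eigenvectors. The weights lie in a lattice, so a linear relation among the weights of the irreducible ones would give two different monomials of the same weight, which is impossible. Hence the $h_i$ are algebraically independent, and $r\le s$.
\end{proof}

A \emph{symbol} is a polynomial $q(z,\zeta)$ on $\C^s\times\C^s$. We abbreviate $q(v,\bar v)$ to $q(v)$; this identifies symbols with polynomials on the real vector space $\C^s$. Weyl quantization is the linear bijection $\Op$ from symbols to polynomial coefficient differential operators determined by
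\[
\Op\big((c+a\cdot z+b\cdot\zeta)^k\big)=(c+a\cdot z+b\cdot\partial)^k .
\]
It is equivariant for $GL_s(\C)$, acting on symbols by $(g\cdot q)(z,\zeta)=q(g^{-1}z,g^t\zeta)$. An $M^0$-invariant symbol is therefore $B$-invariant, and so is its quantization.

For a nowhere vanishing holomorphic function $F$ on an open subset of $\C^s$, define
\[
Q(q,F)=F^{-1}\Op(q)F,\qquad C(q,F)=q(z,\partial\log F).
\]
These are the ``quantum'' and the ``classical'' value of $q$ on $F$. For $q$ of bounded degree, each is a fixed polynomial in $z$, the coefficients of $q$, and the components of $\partial\log F$ and their derivatives. Both are $GL_s(\C)$-equivariant in the pair $(q,F)$.

\begin{definition}
A \textbf{power product} is an expression $f=f_1^{e_1}\cdots f_k^{e_k}$, where the $f_i$ are non-zero polynomials in $z$ and the $e_i\ge0$ are real numbers.
\end{definition}

All branches of $f$ have the same logarithmic derivative $\sum e_i\,\partial f_i/f_i$, so $Q(q,f)$ and $C(q,f)$ are rational functions. More precisely, for an integer $\nu\geq\deg q$ the expressions
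\begin{equation}\label{cleared}
(f_1\cdots f_k)^\nu\, Q(q,f)\qquad\text{and}\qquad(f_1\cdots f_k)^\nu\, C(q,f)
\end{equation}
are polynomials in $z$, the exponents $e_i$, and the coefficients of $q$ and of the $f_i$. They are homogeneous of degree $\nu$ in the coefficients of each $f_i$.

For $\m\in\R^r_{\ge0}$ put
\[
h_\m=h_1^{m_1}\cdots h_r^{m_r},\qquad \alpha_\m=\sum m_i\alpha_i,\qquad |\m|=\sum m_i\deg h_i .
\]
When $\m\in\Z_{\ge0}^r$, we write $P_\m$ for the irreducible $M^0$-module generated by $h_\m$. Then $\C[z]=\bigoplus P_\m$.

\begin{lemma}\label{constant}
If $q$ is $M^0$-invariant, then $Q(q,h_\m)$ and $C(q,h_\m)$ are constants, and they depend polynomially on $\m\in\R^r_{\ge0}$.
\end{lemma}

\begin{proof}
Both are $B$-invariant rational functions. After multiplication by $(h_1\cdots h_r)^\nu$, each becomes zero or a polynomial $B$-eigenvector of the same weight as $(h_1\cdots h_r)^\nu$. By Lemma \ref{mf}, each is constant. Evaluating at a fixed point where $h_1\cdots h_r\ne0$ gives the polynomial dependence on $\m$.
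\end{proof}

\subsection{Spherical Points of Real Type}

The moment map $\tau:\C^s\to\mf m^*$ is the $M$-equivariant map
\[
\tau(v)(Z)=i\,(Zv)\cdot\bar v .
\]
Let $\alpha_\m^\flat\in\mf m^*$ be equal to $-i\alpha_\m$ on $\mf t$ and to zero on $\mf t^\perp$.

\begin{definition}
A \textbf{peak point of type $\m$} is a point $v_\m\in\C^s$ at which $|h_\m(z)|e^{-|z|^2/2}$ attains its maximum. Factors with $m_i=0$ are omitted from $h_\m$.
\end{definition}

Peak points exist for every $\m\in\R^r_{\geq0}$. For integral $\m$, the next lemma says that they are well-adapted spherical points in the sense of \cite{BR13,FGJ}. Producing points with a prescribed moment by maximizing a highest weight vector is a classical device; compare \cite{Bri87,BJLR97}.

\begin{lemma}\label{peak}
We have $\tau(v_\m)=\alpha_\m^\flat$, and $C(q,h_\m)=q(v_\m)$ for every $M^0$-invariant symbol $q$. In particular $|v_\m|^2=|\m|$.
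\end{lemma}

\begin{proof}
Write $v=v_\m$. Then $h_i(v)\ne0$ whenever $m_i>0$, and the condition for a critical point is
\begin{equation}\label{critical}
(\partial\log h_\m)(v)=\bar v .
\end{equation}
Evaluating the constant $C(q,h_\m)$ at $v$ gives $q(v)$. The choice $q=z\cdot\zeta$ and Euler's identity give $|v|^2=|\m|$.

For $Z\in\mf b$ we have $-(Zz)\cdot\partial h_i=\alpha_i(Z)h_i$. By (\ref{critical}), the complex linear extension of $\tau(v)$ therefore agrees with $-i\alpha_\m$ on $\mf b$. So it vanishes on the positive root spaces. Being real on $\mf m$, it also vanishes on the negative ones.
\end{proof}

The following proposition can be deduced from the results of \cite{BJLR97} and \cite{Sja98} on moment maps. We give a direct proof. Its comparison of an eigenvalue with its top-degree part is the one used in \cite{BR13,FGJ}.

\begin{proposition}\label{allorbits}
The orbit $M^0v_\m$ depends only on $\m$, and $\m\mapsto M^0v_\m$ is a bijection from $\R^r_{\ge0}$ onto $\C^s/M^0$.
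\end{proposition}

\begin{proof}
By Lemma \ref{peak}, the values of the invariants at $v_\m$ depend only on $\m$, and hence so does the orbit. The weights $\alpha_\m$ are dominant and distinct, so the points $\tau(v_\m)$ lie on distinct coadjoint orbits of $M^0$. This gives injectivity.

For surjectivity, fix $v\in\C^s$. Let $q\neq0$ be an $M^0$-invariant symbol, homogeneous of degree $j$ in $z$ and $j'$ in $\zeta$. Let $q(z,\partial)$ be the corresponding operator with the derivatives placed on the right. It commutes with $M^0$, so it acts on each $P_\m$ by a scalar $\tilde q(\m)$. In particular it preserves degrees, so $j=j'$. Evaluating $h_\m^{-1}q(z,\partial)h_\m$ at a fixed generic point shows that $\tilde q$ is a polynomial in $\m$ of degree at most $j$, whose homogeneous part of degree $j$ is $C(q,h_\m)=q(v_\m)$.

For $t\geq1$ consider the coherent state $E_t(z)=\exp(\sqrt t\,z\cdot\bar v-t|v|^2/2)$. It is a unit vector in the Fock space with weight $\pi^{-s}e^{-|z|^2}$, and the inner product of $q(z,\partial)E_t$ with $E_t$ is $q(\sqrt t\,v)$. Let $\mu_t(\m)$ be the squared norm of the component of $E_t$ in $P_\m$. Then $\mu_t$ is a probability measure on $\Z^r_{\ge0}$, under which $|\m|$ is Poisson distributed with mean $t|v|^2$. Hence
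\[
t^jq(v)=\sum_\m\mu_t(\m)\,\tilde q(\m)=\sum_\m\mu_t(\m)\,q(v_\m)+O(t^{j-1}).
\]
Dividing by $t^j$ gives
\begin{equation}\label{average}
q(v)=\lim_{t\to\infty}\sum_\m\mu_t(\m)\,q(v_{\m/t}).
\end{equation}
By linearity, (\ref{average}) holds for all $M^0$-invariant symbols.

Choose real generators $q_1,\dots,q_k$ of the $M^0$-invariants with $q_1=|z|^2$, and apply (\ref{average}) to $q=\sum(q_i-q_i(v))^2$. It follows that the infimum of $q(v_\m)$ over $\R^r_{\ge0}$ is zero. Now $q(v_\m)$ is a polynomial in $\m$, and it is at least $(|\m|-|v|^2)^2$. So the infimum is attained at some $\m$, and then $v\in M^0v_\m$.
\end{proof}

\begin{lemma}\label{separate}
If $Q(q,h_\m)=Q(q,h_{\m'})$ for all $M$-invariant symbols $q$, then $Mv_\m=Mv_{\m'}$.
\end{lemma}

\begin{proof}
The center $\mc Z$ of the enveloping algebra of $\mf m_\C$ acts on holomorphic functions by polynomial coefficient differential operators. A branch of $h_\m$ has weight $\alpha_\m$ and is killed by the positive root vectors. So $\mc Z$ acts on it by the infinitesimal character $\gamma_\m$ of highest weight $\alpha_\m$. Elements of $\mc Z^M$ act by operators $\Op(q)$ with $q$ invariant under $M$. Thus $\gamma_\m=\gamma_{\m'}$ on $\mc Z^M$.

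Since $M$ acts on $\mc Z$ through the finite group $M/M^0$, it follows that $\gamma_\m=\gamma_{\m'}\circ\Ad(k^{-1})$ for some $k\in M$. We may choose $k$ to normalize $\mf t$ and $B$. Then $k$ permutes the $h_i$ up to scalars, so $k\cdot h_{\m'}$ is a multiple of some $h_{\m''}$. The point $kv_{\m'}$ is a peak point of type $\m''$, and $\gamma_{\m''}=\gamma_\m$. By Harish-Chandra's theorem, $\alpha_\m+\rho$ and $\alpha_{\m''}+\rho$ are conjugate under the Weyl group, where $\rho$ is half the sum of the positive roots. Both are dominant, so $\m=\m''$.
\end{proof}

The last lemma of this section will allow us to identify limits of highest weight vectors.

\begin{lemma}\label{borel}
Let $\mc Q$ be a set of $M^0$-invariant symbols. Let $f$ be a power product such that $Q(q,f)$ and $C(q,f)$ are constant for all $q\in\mc Q$. Then there is an $\m\in\R^r_{\ge0}$ with
\[
Q(q,f)=Q(q,h_\m)\quad\text{and}\quad C(q,f)=q(v_\m)\qquad\text{for all }q\in\mc Q .
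\]
\end{lemma}

\begin{proof}
Write $f=f_1^{e_1}\cdots f_k^{e_k}$, and let $\mathbb P$ be the projective space of polynomials of degree at most $\max\deg f_i$. Let $Y\subset\mathbb P^k$ be the set of tuples $([g_1],\dots,[g_k])$ such that $g=g_1^{e_1}\cdots g_k^{e_k}$ satisfies $Q(q,g)=Q(q,f)$ and $C(q,g)=C(q,f)$ for all $q\in\mc Q$. This set is non-empty, and it is Zariski closed by (\ref{cleared}). It is $B$-stable, because the symbols are $B$-invariant and the right-hand sides are constants.

By Borel's theorem, a connected solvable algebraic group acting on a non-empty projective variety has a fixed point \cite[Theorem 10.4]{Bor91}. So $Y$ contains a tuple of $B$-eigenvectors. By Lemma \ref{mf}, the corresponding $g$ is a multiple of some $h_\m$. Lemma \ref{peak} completes the proof.
\end{proof}

\section{Representation Theory of $N$ and its Stabilizers}
\label{Representation}

We return to a nilpotent Gelfand pair $(K,N)$. For $\lambda\in\mf z$ define a skew-symmetric operator $J_\lambda$ on $\mc V$ by $\langle J_\lambda X,Y\rangle=\langle\lambda,[X,Y]\rangle$. Put $\mf a_\lambda=\ker J_\lambda$ and $\mf w_\lambda=J_\lambda\mc V$. Every coadjoint orbit of $N$ has the form $\mc O=\ell+\mf w_\lambda$ for a unique $\ell=a+\lambda$ with $\lambda\in\mf z$ and $a\in\mf a_\lambda$. Following \cite{BR08}, we call $\ell$ the \emph{aligned point} of $\mc O$. The stabilizer of $\mc O$ in $K$ is $K_\ell=K_\lambda\cap K_a$.

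\begin{definition}
A \textbf{frame} for $\lambda$ consists of orthonormal vectors $X_1,Y_1,\dots,X_s,Y_s$ in $\mc V$ and numbers $\sigma_1,\dots,\sigma_s>0$ such that
\begin{equation}\label{frame}
J_\lambda=\sum_{j=1}^s\sigma_j\big(\langle\cdot,X_j\rangle Y_j-\langle\cdot,Y_j\rangle X_j\big).
\end{equation}
We denote the frame by the real linear isomorphism
\[
T:\C^s\to\mf w_\lambda,\qquad Tz=\sum_j\sqrt{2\sigma_j}\,\big(\re(z_j)X_j+\operatorname{Im}(z_j)Y_j\big).
\]
\end{definition}

Frames exist by the spectral theorem. Give $\mf w_\lambda$ the complex structure $J_\lambda|J_\lambda|^{-1}$. Then each $T$ is a unitary isomorphism followed by $(2|J_\lambda|)^{1/2}$. Hence two frames for $\lambda$ differ by an element of $U(s)$. Likewise $k\mapsto T^{-1}kT$ is a unitary action of $K_\lambda$ on $\C^s$, and it commutes with $\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_s)$.

For a polynomial $p$ on $\mf n^*$, let $p^{\ell,T}$ be the symbol with
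\[
p^{\ell,T}(z,\bar z)=p(\ell+Tz).
\]
If $p$ is $K$-invariant, then $p^{\ell,T}$ is $K_\ell$-invariant.

The irreducible unitary representation $\pi_\ell$ of $N$ attached to $\mc O$ is realized on Fock space by
\[
d\pi_\ell(X_j)=i\sqrt{\sigma_j/2}\,(z_j+\partial_j),\qquad d\pi_\ell(Y_j)=\sqrt{\sigma_j/2}\,(z_j-\partial_j),
\]
and $d\pi_\ell(X)=i\langle\ell,X\rangle$ for $X\in\mf a_\lambda\oplus\mf z$. These formulas say that $d\pi_\ell(-iX)=\Op(\langle\cdot,X\rangle^{\ell,T})$ for all $X\in\mf n$. Taking powers, we obtain
\begin{equation}\label{weyl}
d\pi_\ell(D_p)=\Op(p^{\ell,T})\qquad\text{for every polynomial }p .
\end{equation}
The natural action of $K_\ell$ on Fock space intertwines $\pi_\ell$ with its twists by elements of $K_\ell$. We use the following description of the Gelfand space; see also \cite[\S5]{BR08} and \cite[\S2.2]{FRY18}.

\begin{theorem}\cite{Car87,BJR90}\label{spherical}
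For each aligned point $\ell$, the action of $K_\ell$ on $\C[z]$ is multiplicity free. If $P\subset\C[z]$ is $K_\ell$-irreducible and $F\in P$ is a unit vector, then
\[
\phi_{\ell,P}(x)=\int_K\big(\pi_\ell(k\cdot x)F,F\big)\,dk
\]
belongs to $\Delta(K,N)$ and does not depend on $F$. Every element of $\Delta(K,N)$ has this form.
\end{theorem}

Differentiating at the identity gives
\begin{equation}\label{eigenvalue}
\widehat D(\phi_{\ell,P})=(d\pi_\ell(D)F,F)\qquad\text{for }D\in\D_K(N).
\end{equation}
By Theorem \ref{spherical}, all of Section \ref{Heisenberg} applies to $M=K_\ell$. We record two further facts about these groups.

\begin{lemma}\label{restrict}
Every $K_\lambda$-invariant polynomial on $\mc V$ has the form $p(\cdot+\lambda)$ with $p$ a $K$-invariant polynomial on $\mf n^*$. Every $K_\ell$-invariant symbol has the form $p^{\ell,T}$ with $p$ a $K$-invariant polynomial.
\end{lemma}

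\begin{proof}
Let a compact group $H$ act linearly on real vector spaces $U$ and $W$, and let $u\in U$. We claim that each $H_u$-invariant polynomial $q$ on $W$ equals $p(u,\cdot)$ for some $H$-invariant polynomial $p$ on $U\times W$.

Let $E$ be the space of polynomials on $W$ of degree at most $\deg q$. The map $ku\mapsto k\cdot q$ from $Hu$ to $E$ is continuous and equivariant. Approximate it uniformly by polynomial maps $U\to E$, and average these over $H$. This shows that $q$ lies in the closure of the set of values at $u$ of equivariant polynomial maps $U\to E$. That set is a subspace of the finite-dimensional space $E$, so it contains $q$. This proves the claim.

The first assertion is the claim for $K$ acting on $\mf z\times\mc V$. For the second, apply the claim to $K_\lambda$ acting on $\mf a_\lambda\times\mf w_\lambda$, and then use the first assertion.
\end{proof}

\begin{lemma}\label{degree}
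There is an integer $\delta$, depending only on $(K,N)$, such that for every aligned point $\ell$ the polynomials $h_1,\dots,h_r$ of $K_\ell$ have degree at most $\delta$.
\end{lemma}

\begin{proof}
A linear action of a compact Lie group has finitely many conjugacy classes of stabilizers \cite[Chapter IV]{Bre72}. For a given $K_\ell$, the module $\C^s$ is isomorphic to a submodule of $\mc V\otimes\C$, so it belongs to one of finitely many isomorphism classes. Thus only finitely many multiplicity free actions occur, up to equivalence.
\end{proof}

\section{Moment Map and Spherical Points}
\label{Moment}

Let $\mc O$ be a coadjoint orbit with aligned point $\ell$. The moment map $\tau_{\mc O}:\mc O\to\mf k_\ell^*$ of \cite{BR08} is
\[
\tau_{\mc O}\big(\Ad^*(\exp X)\ell\big)(Z)=-\tfrac12\,\ell([X,Z\cdot X]).
\]
For an irreducible $K_\ell$-module $P\subset\C[z]$, choose $\m\in\Z^r_{\ge0}$ with $P_\m\subset P$. The coadjoint orbit associated with $P$ is $\Ad^*(K_\ell)\alpha_\m^\flat$. The formula for $\Psi$ in \cite[Proposition 5.3]{BR08}, which is also the one used in \cite{FGJ}, reads
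\begin{equation}\label{Psi}
\Psi(\phi_{\ell,P})=K\xi\qquad\text{for any }\xi\in\mc O\text{ with }\tau_{\mc O}(\xi)\in\Ad^*(K_\ell)\alpha_\m^\flat .
\end{equation}

We express this in a frame. We have $J_\lambda Tz=T(i\sigma z)$ and $\langle Tz,Tw\rangle=2\re(\sigma z\cdot\bar w)$. For $X=T(i\sigma^{-1}z)$ it follows that $\Ad^*(\exp X)\ell=\ell-J_\lambda X=\ell+Tz$, and
\[
\tau_{\mc O}(\ell+Tz)(Z)=\tfrac12\big\langle Tz,\,T(i\sigma^{-1}Zz)\big\rangle=i\,(Zz)\cdot\bar z=\tau(z)(Z).
\]
By Lemma \ref{peak}, formula (\ref{Psi}) becomes
\begin{equation}\label{Psi2}
\Psi(\phi_{\ell,P})=K(\ell+Tv_\m).
\end{equation}

We now let $\m$ be real. Given any $\xi\in\mf n^*$, let $\ell$ be the aligned point of its coadjoint orbit, and choose a frame $T$ and a pair $(\mf t,B)$ for $K_\ell$. By Proposition \ref{allorbits}, there is a unique $\m\in\R^r_{\ge0}$ with $\xi\in K_\ell^0(\ell+Tv_\m)$. By Lemmas \ref{constant} and \ref{peak}, for each $K$-invariant polynomial $p$ there is a constant $\chi_\xi(D_p)$ such that
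\begin{equation}\label{two}
Q(p^{\ell,T},h_\m)=\chi_\xi(D_p),\qquad C(p^{\ell,T},h_\m)=p(\xi).
\end{equation}
By (\ref{weyl}), $\chi_\xi(D)$ is the eigenvalue of $d\pi_\ell(D)$ on any branch of $h_\m$. So $\chi_\xi$ is a character of the algebra $\D_K(N)$.

This character does not depend on the choices. Changing the frame is a unitary change of coordinates in $\C^s$. Changing $(\mf t,B)$ replaces $h_\m$ and $v_\m$ by their translates under an element of $K_\ell^0$, which fixes $p^{\ell,T}$. Moreover, an element $k\in K$ carries the data for $\xi$ to data for $k\xi$, and $p^{k\ell,kT}=p^{\ell,T}$. Hence $\chi_{k\xi}=\chi_\xi$.

\begin{definition}
The \textbf{extended eigenvalue map} $\Theta:\mf n^*/K\to\C^d$ is
\[
\Theta(K\xi)=\big(\chi_\xi(D_1),\dots,\chi_\xi(D_d)\big).
\]
\end{definition}

\begin{proposition}\label{injective}
The map $\Theta$ satisfies $\Theta\circ\Psi=\Phi$. It is injective, and preimages of bounded sets are bounded.
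\end{proposition}

\begin{proof}
Take $F=h_\m/\|h_\m\|$ in (\ref{eigenvalue}). By (\ref{weyl}) and (\ref{two}), $\widehat D(\phi_{\ell,P})=\chi_\xi(D)$ for $\xi=\ell+Tv_\m$. Together with (\ref{Psi2}), this gives $\Theta\circ\Psi=\Phi$.

Suppose $\Theta(K\xi)=\Theta(K\xi')$, so that $\chi_\xi=\chi_{\xi'}$. Let $\ell=a+\lambda$ and $\ell'=a'+\lambda'$ be the aligned points. If an invariant polynomial $p$ is constant on the coadjoint orbit of $\xi$, then $\chi_\xi(D_p)=p(\ell)$. Applying this to the $K$-invariant polynomials on $\mf z$ shows that $\lambda'\in K\lambda$, so we may assume $\lambda'=\lambda$.

Next, regard a $K_\lambda$-invariant polynomial on $\mf a_\lambda$ as a polynomial on $\mc V$ that is constant along $\mf w_\lambda$, and extend it to $\mf n^*$ by Lemma \ref{restrict}. The same remark shows that $a'\in K_\lambda a$, so we may assume $\ell'=\ell$. Finally, by Lemma \ref{restrict} the parameters $\m,\m'$ of $\xi,\xi'$ satisfy the hypothesis of Lemma \ref{separate}. Hence $\xi'\in K_\ell\xi$.

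For the last assertion, take $p(\xi)=|\xi|^2$. Then $p^{\ell,T}=|\ell|^2+2\sum\sigma_jz_j\zeta_j$, and $\Op(z_j\zeta_j)=z_j\partial_j+\frac12$. So (\ref{two}) gives
\[
\chi_\xi(D_p)=|\xi|^2+\sum_j\sigma_j\ge|\xi|^2 .
\]
The left side is a fixed polynomial in $\Theta(K\xi)$.
\end{proof}

\section{The Orbit Model}
\label{OrbitModel}

It remains to show that $\Theta$ is continuous and semialgebraic. Both facts rest on the following description of its graph, in which no stabilizer or Borel subgroup appears.

\begin{proposition}\label{graph}
Let $\xi\in\mf n^*$ and $\theta\in\C^d$. Then $\theta=\Theta(K\xi)$ if and only if there exist an aligned point $\ell$, a frame $T:\C^s\to\mc V$ for its central component, and a power product $f$ on $\C^s$ such that
\begin{equation}\label{system}
Q(p_j^{\ell,T},f)=\theta_j,\qquad C(p_j^{\ell,T},f)=p_j(\xi)\qquad(1\le j\le d).
\end{equation}
In that case $f$ can be chosen with $s$ factors, each of degree at most $\delta$.
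\end{proposition}

\begin{proof}
If $\theta=\Theta(K\xi)$, take $f=h_\m$ as in (\ref{two}), adding factors equal to $1$ if $r<s$. Lemma \ref{degree} bounds the degrees.

Conversely, assume (\ref{system}). Apply Lemma \ref{borel} to $M=K_\ell$ and the symbols $p_j^{\ell,T}$, and let $\xi'=\ell+Tv_\m$ for the resulting $\m$. Then $\theta_j=\chi_{\xi'}(D_j)$ and $p_j(\xi)=p_j(\xi')$ for all $j$. The second set of equations says that $K\xi=K\xi'$. The first then says that $\theta=\Theta(K\xi)$.
\end{proof}

\begin{proposition}\label{continuous}
The map $\Theta$ is continuous.
\end{proposition}

\begin{proof}
Let $\xi_n\to\xi$ in $\mf n^*$. It is enough to show that $\Theta(K\xi_n)\to\Theta(K\xi)$ along some subsequence, since this can then be applied to every subsequence. We pass to subsequences without changing notation.

Let $\ell_n=a_n+\lambda_n$ be the aligned point for $\xi_n$. Choose a frame $T_n=(X_{j,n},Y_{j,n},\sigma_{j,n})_j$ for $\lambda_n$ with $\sigma_{1,n}\ge\sigma_{2,n}\ge\cdots$. Let
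\[
h^{(n)}=\prod_{i=1}^r h_{i,n}^{m_{i,n}}
\]
be the power product attached to $\xi_n$ in (\ref{two}), and let $v_n$ be a peak point for it. Thus $\ell_n+T_nv_n\in K\xi_n$. We may assume that $s$ and $r$ do not depend on $n$.

\smallskip
\emph{Step 1: The limiting frame.} The quantities $a_n$, $\lambda_n$, $X_{j,n}$, $Y_{j,n}$, $\sigma_{j,n}$ are bounded. So we may assume that they converge to $a$, $\lambda$, $X_j$, $Y_j$, $\sigma_j$. Let $s'$ be such that $\sigma_j>0$ exactly for $j\le s'$, and write $z=(z',z'')\in\C^{s'}\times\C^{s-s'}$.

Passing to the limit in (\ref{frame}) shows that $T=(X_j,Y_j,\sigma_j)_{j\le s'}$ is a frame for $\lambda$. It also shows that $\mf a_\lambda$ contains $a$ and the vectors $X_j,Y_j$ with $j>s'$. Moreover
\begin{equation}\label{Tlimit}
T_n(z',z'')\to Tz'\qquad\text{for all }(z',z'').
\end{equation}

\smallskip
\emph{Step 2: Splitting off the large exponents.} The symbol $\sum_j\sigma_{j,n}z_j\zeta_j$ is $K_{\ell_n}$-invariant. By Lemma \ref{constant}, there are constants $\omega_{i,n}$ with
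\[
\sum_j\sigma_{j,n}z_j\partial_jh_{i,n}=\omega_{i,n}h_{i,n}.
\]
Every monomial $z^\beta$ occurring in $h_{i,n}$ satisfies $\sum_j\sigma_{j,n}\beta_j=\omega_{i,n}$. So $\omega_{i,n}\geq0$, and $\omega_{i,n}\ge\sigma_{s',n}$ if $h_{i,n}$ involves $z'$. By Lemma \ref{peak},
\begin{equation}\label{energy}
\sum_im_{i,n}\,\omega_{i,n}=\sum_j\sigma_{j,n}|(v_n)_j|^2=\tfrac12|T_nv_n|^2\le\tfrac12|\xi_n|^2 .
\end{equation}
Therefore the exponents of the factors that involve $z'$ are bounded.

Put $k_{i,n}=0$ if $h_{i,n}$ involves $z'$, and $k_{i,n}=\lfloor m_{i,n}\rfloor$ otherwise. Put $e_{i,n}=m_{i,n}-k_{i,n}$. Then
\[
h^{(n)}=G_n(z'')\prod_ih_{i,n}^{e_{i,n}},\qquad G_n=\prod_ih_{i,n}^{k_{i,n}} .
\]
Here $G_n$ is a polynomial in $z''$ alone. The exponents $e_{i,n}$ are bounded, so we may assume $e_{i,n}\to e_i\geq 0$.

\smallskip
\emph{Step 3: Recentering.} Let $w_n\in\C^{s-s'}$ be a point at which $|G_n(z'')|e^{-|z''|^2/2}$ is maximal. Then $(\partial\log G_n)(w_n)=\bar w_n$, and so
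\[
\tfrac12|T_n(0,w_n)|^2=\sum_ik_{i,n}\,\omega_{i,n}.
\]
This is bounded by (\ref{energy}), so we may assume $T_n(0,w_n)\to b$. The vector $b$ lies in the span of the $X_j,Y_j$ with $j>s'$. Hence $b\in\mf a_\lambda$, and
\[
\ell=a+b+\lambda
\]
is an aligned point.

For $u\in\C^{s-s'}$ define
\[
\widetilde G_n(u)=\frac{G_n(w_n+u)}{G_n(w_n)}\,e^{-u\cdot\bar w_n}.
\]
Then $\widetilde G_n(0)=1$, and the choice of $w_n$ gives $|\widetilde G_n(u)|\le e^{|u|^2/2}$. By Montel's theorem, we may assume that $\widetilde G_n$ converges locally uniformly to an entire function $G$ with $G(0)=1$.

Let $g_{i,n}(z',u)$ be the polynomial $h_{i,n}(z',w_n+u)$, rescaled so that its vector of coefficients has norm one. The degrees are at most $\delta$ by Lemma \ref{degree}. So we may assume that $g_{i,n}$ converges to a non-zero polynomial $g_i$. Put
\[
H_n=\widetilde G_n\prod_ig_{i,n}^{e_{i,n}},\qquad H=G\prod_ig_i^{e_i}.
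\]
Let $\Omega$ be the non-empty open set where $Gg_1\cdots g_r\ne0$. On $\Omega$ we have $\partial\log H_n\to\partial\log H$ locally uniformly. The same then holds for all derivatives.

\smallskip
\emph{Step 4: The limiting equations.} Let $p$ be a $K$-invariant polynomial. Locally, $H_n$ is a constant multiple of $h^{(n)}(z',w_n+u)e^{-u\cdot\bar w_n}$. The transformation $F\mapsto F(z',w_n+u)e^{-u\cdot\bar w_n}$ turns the operators $z''$ and $\partial_{z''}$ into $w_n+u$ and $\bar w_n+\partial_u$. So if we define the symbol
\[
q_n(z',u;\zeta',\eta)=p^{\ell_n,T_n}(z',w_n+u;\,\zeta',\bar w_n+\eta),
\]
then (\ref{two}) becomes
\begin{equation}\label{shifted}
Q(q_n,H_n)=\chi_{\xi_n}(D_p),\qquad C(q_n,H_n)=p(\xi_n).
\end{equation}
By (\ref{Tlimit}),
\[
q_n(z',u;\bar z',\bar u)=p\big(\ell_n+T_n(0,w_n)+T_n(z',u)\big)\longrightarrow p(\ell+Tz').
\]
The $q_n$ have bounded degree, so they converge coefficientwise to the symbol $q=p^{\ell,T}(z',\zeta')$. This symbol does not involve $u$ or $\eta$.

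By Step 3, the left sides of (\ref{shifted}) converge on $\Omega$ to $Q(q,H)$ and $C(q,H)$. Hence the constants $\chi_{\xi_n}(D_p)$ converge to a limit $\theta_p$, and on $\Omega$ we have
\[
Q(q,H)=\theta_p,\qquad C(q,H)=p(\xi).
\]
Fix a point $(z_0',u_0)\in\Omega$, and let
\[
f=\prod_ig_i(\cdot,u_0)^{e_i},
\]
a power product on $\C^{s'}$. Since $\Op(q)$ acts only in the variables $z'$, we may set $u=u_0$ to obtain
\[
Q(p^{\ell,T},f)=\theta_p,\qquad C(p^{\ell,T},f)=p(\xi).
\]
Taking $p=p_1,\dots,p_d$ and applying Proposition \ref{graph}, we conclude that $\lim\Theta(K\xi_n)=\Theta(K\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Extension}]
Part (1) is contained in Proposition \ref{injective}. By Propositions \ref{injective} and \ref{continuous}, $\Theta$ is a continuous proper injection of $\mf n^*/K$ into $\C^d$. It is therefore a closed embedding, which is part (2).

For part (3) we use Proposition \ref{graph}. Fix $s\le\frac12\dim\mc V$. The data $\ell$, $T$, $f_1,\dots,f_s$, $e_1,\dots,e_s$, with $\deg f_i\le\delta$, are described by finitely many real parameters. The conditions $J_\lambda a=0$, $f_i\neq0$, $e_i\ge0$ and the frame conditions are semialgebraic. The coefficients of $p_j^{\ell,T}$ are polynomials in $\ell$, $X_k$, $Y_k$ and $\sqrt{\sigma_k}$. By (\ref{cleared}), the system (\ref{system}) is thus equivalent to finitely many semialgebraic conditions on these parameters and $(\xi,\theta)$. So the graph of $\xi\mapsto\Theta(K\xi)$ is a finite union of projections of semialgebraic sets. By the Tarski--Seidenberg theorem \cite[\S2.2]{BCR98}, it is semialgebraic.

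For part (4), recall \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR98}. If $F_1,F_2$ are continuous semialgebraic functions on a compact semialgebraic set and $F_1^{-1}(0)\subset F_2^{-1}(0)$, then $|F_2|^k\le c|F_1|$ for some $c$ and some $k\geq1$. On the set $\{|\xi|,|\xi'|\le R\}$ consider the functions
\[
|\Theta(K\xi)-\Theta(K\xi')|
\]
and
\[
\dist(K\xi,K\xi')=\min\{|\xi-\eta|:p_j(\eta)=p_j(\xi')\text{ for all }j\}.
\]
Both are continuous and semialgebraic. They have the same zeros because $\Theta$ is injective. Applying the inequality in both directions, and keeping the smaller exponent, gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Theorem \ref{Extension}, $\Theta$ is an embedding that maps $\mc A(K,N)$ onto $\mc E(K,N)$, and $\Psi=\Theta^{-1}\circ\Phi$. By Theorem \ref{EigenModel}, $\Psi$ is therefore a homeomorphism onto $\mc A(K,N)$, and $\mc A(K,N)=\Theta^{-1}(\mc E(K,N))$ is closed.
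\end{proof}

\section{Example}
\label{Example}

Let $\mc V=\C^2\oplus\C^2$ and $\mf z=\R^2$, with the bracket for which $J_\lambda(x,y)=(i\lambda_1x,i\lambda_2y)$. Thus $N$ is a product of two five-dimensional Heisenberg groups. Let $K$ be the image of $U(1)\times U(1)\times SU(2)$, where each circle scales one summand of $\mc V$, the group $SU(2)$ acts on both summands at once, and the action on $\mf z$ is trivial.

For $\lambda_1\lambda_2\ne0$, the action on Fock space is multiplicity free by the Clebsch--Gordan formula. It is essentially the action that appears in the example of \cite{FGJ}. By Carcano's criterion \cite[Proposition 2.4]{FRY18}, $(K,N)$ is a Gelfand pair. It is reducible, $N$ is not a Heisenberg group, and the central orbits have codimension two.

The invariants are generated by
\[
p_1=\lambda_1,\quad p_2=\lambda_2,\quad p_3=|x|^2,\quad p_4=|y|^2,\quad p_5=2|x\cdot\bar y|^2-|x|^2|y|^2 .
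\]
For $\lambda_1,\lambda_2>0$ we use the frame $x=\sqrt{2\lambda_1}\,(z_1,z_2)$, $y=\sqrt{2\lambda_2}\,(z_3,z_4)$. The irreducible highest weight vectors are $h_1=z_1$, $h_2=z_3$ and $h_3=z_1z_4-z_2z_3$. On $h_\m$, the classical and quantum values are as follows.
\[
\begin{array}{c|c|c}
p& p(\xi)&\chi_\xi(D_p)-p(\xi)\\ \hline
p_3&2\lambda_1(m_1+m_3)&2\lambda_1\\
p_4&2\lambda_2(m_2+m_3)&2\lambda_2\\
p_5&4\lambda_1\lambda_2\big(m_1m_2-m_3(m_1+m_2+m_3)\big)&-8\lambda_1\lambda_2m_3
\end{array}
\]
The other sign patterns reduce to this one. Indeed, the automorphism $(x_1,x_2)\mapsto(-\bar x_2,\bar x_1)$ reverses the signs of $\lambda_1$ and $p_5$, and similarly for $y$. Eliminating $\m$, we find
\[
\Theta=\big(\lambda_1,\ \lambda_2,\ p_3+2|\lambda_1|,\ p_4+2|\lambda_2|,\ p_5-2\sgn(\lambda_1\lambda_2)\,\kappa\big),
\]
where
\[
\kappa=|\lambda_2|p_3+|\lambda_1|p_4-\sqrt{\lambda_2^2p_3^2+\lambda_1^2p_4^2+2\lambda_1\lambda_2p_5}\,.
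\]
This map is semialgebraic but not polynomial. It is continuous across $\lambda_1\lambda_2=0$ because $\kappa$ vanishes there.

The example also shows how Proposition \ref{continuous} operates. Keep $\lambda_1=1$, fix positive integers $m_1,m_3$, and let $\lambda_2\to0^+$.
\begin{itemize}
\item Suppose $m_2$ runs through integers with $2\lambda_2m_2\to c^2$, where $c>0$. We may take $w_n=(\sqrt{m_2},0)$. Then $b=(0,(c,0))$ and $f=z_1^{m_1}z_2^{m_3}$. The limiting stabilizer acts on $(z_1,z_2)$ through the diagonal torus, and $f$ is already a highest weight vector.
\item Suppose $m_2=0$. Then $b=0$ and $f=z_1^{m_1}(z_1u_2-z_2u_1)^{m_3}$ for a fixed $(u_1,u_2)\neq0$. The limiting stabilizer acts through $U(2)$. For $u_1\ne0$, the polynomial $f$ is not a highest weight vector for any Borel subgroup, and Lemma \ref{borel} replaces it by $z_1^{m_1+m_3}$.
\end{itemize}

\end{document}
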